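\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\def\es{\emptyset}
\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\P{\mathbf{P}}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\sfE{\mathsf{E}}
\def\WSF{\mathsf{WSF}}
\def\UST{\mathsf{UST}}
\def\Cp{\mathrm{cap}}
\def\Es{\mathrm{Es}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Anchored burning bijections via ranks and absent edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gamlin and J\'arai proved that if the wired uniform spanning forest of a graph has one-ended components, then anchored burning gives a continuous, injective, measure preserving map from forests to recurrent sandpiles. They also proved that on $\Z^d$ the finite volume sandpile measures converge at a power law rate. We give short proofs of both theorems. The height of a vertex is the rank of its outgoing tree edge in an explicit list, and the heights on a finite set are fixed by the absence of finitely many edges. Absence of edges is more likely in a smaller wired graph, so the finite volume error is at most the probability that a set of descendants leaves the domain. This replaces the couplings in the original proof, and improves the exponent to $1/2$ for $d=2$ and to $1-o(1)$ for $d\ge3$.
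\end{abstract}

\medbreak

{\bf Key words:} abelian sandpile, burning algorithm, wired spanning forest, stochastic domination, Aldous--Broder algorithm.

\section{Introduction}

In the abelian sandpile model \cite{BTW,Dhar}, grains are dropped at random on a finite graph, and overloaded vertices pass them to their neighbours until they are lost at a sink; see \cite{Jarai} for a survey. Much of what is known about the stationary state comes from the burning bijection of Majumdar and Dhar \cite{MD92}, which turns it into a uniform spanning tree. Gamlin and J\'arai \cite{GJ} extended this correspondence to infinite graphs. Our purpose is to give a simpler proof of their two theorems.

Let $G=(V,\sfE)$ be an infinite, connected, locally finite graph, possibly with parallel edges. Write $\deg_F(v)$ for the number of edges from $v$ to a set $F\subset V$. An edge \emph{touches} $F$ if it has an endpoint in $F$. For finite $\Lambda\subset V$, the \emph{wired graph} $G_\Lambda$ consists of the edges touching $\Lambda$, with all endpoints outside $\Lambda$ merged into a sink $s$. Let $\cT_\Lambda$ be its set of spanning trees, viewed as subsets of $\sfE$, and let $\UST_\Lambda$ be the uniform measure on $\cT_\Lambda$.

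Let $\Lambda$ be finite or equal to $V$. A \emph{stable sandpile} on $\Lambda$ assigns to each $v\in\Lambda$ a height $\eta(v)\in\{0,\dots,\deg(v)-1\}$. It is \emph{recurrent} if every finite non-empty $F\subset\Lambda$ contains a vertex with $\eta(v)\ge\deg_F(v)$. Denote the set of recurrent sandpiles by $\cR_\Lambda$, and put $\cR=\cR_V$. For finite $\Lambda$, the stationary state is the uniform measure $\nu_\Lambda$ on $\cR_\Lambda$, and \cite{Dhar,MD92}
\begin{equation}\label{e:count}
|\cR_\Lambda|=|\cT_\Lambda|.
\end{equation}

Sets of edges and sandpiles carry the product topologies. As $\Lambda\uparrow V$, the measures $\UST_\Lambda$ converge weakly to the \emph{wired uniform spanning forest} $\WSF$ \cite{Pem,BLPS}. Let $\cT=\cT_V$ be the set of spanning forests of $G$ in which each vertex is the start of exactly one infinite self-avoiding path, that is, in which all components are one-ended. We assume throughout that
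\begin{equation}\label{e:one-end}
\WSF(\cT)=1.
\end{equation}
This holds on $\Z^d$ for $d\ge2$ \cite{Pem,BLPS}, and on many other graphs \cite{LMS}.

Athreya and J\'arai \cite{AJ} constructed the limit $\nu$ of the measures $\nu_\Lambda$ on $\Z^d$. J\'arai and Werning \cite{JW} did so under \eqref{e:one-end} alone, by burning in two phases, an idea with roots in \cite{MD91,Pr}. Gamlin and J\'arai used a whole sequence of phases, specified as follows.

\begin{definition}[\cite{GJ}]
An \emph{anchor} $\cD$ is a sequence of finite sets $D_1\subset D_2\subset\cdots$ with union $V$, such that no $V\setminus D_k$ has a finite component. We put $D_0=\es$.
\end{definition}

The condition on components will not be needed. An anchor determines a burning rule, recalled in Section \ref{sec:bijection}, which assigns a set of edges $\varphi_\Lambda(\eta)$ to each $\eta\in\cR_\Lambda$ when $\Lambda$ is finite. The following is the main result of \cite{GJ}, with the relation between the map and the burning rule spelled out.

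\begin{theorem}\label{thm:bijection}
Assume \eqref{e:one-end}, and let $\cD$ be an anchor. For finite $\Lambda$, the map $\varphi_\Lambda$ is a bijection from $\cR_\Lambda$ to $\cT_\Lambda$. There is a map $\psi=\psi_\cD:\cT\to\cR$ with the following properties.
\begin{itemize}
\item[(i)] $\psi$ is injective. In fact $\varphi_\Lambda(\psi(t)|_\Lambda)\to t$ as $\Lambda\uparrow V$, for every $t\in\cT$.
\item[(ii)] $\psi$ is continuous. Moreover, if $\Lambda_n\uparrow V$ and $t_n\in\cT_{\Lambda_n}$ converge to $t\in\cT$, then $\varphi_{\Lambda_n}^{-1}(t_n)\to\psi(t)$.
\item[(iii)] $\psi$ is measure preserving: as $\Lambda\uparrow V$, the measures $\nu_\Lambda$ converge weakly to the image $\nu$ of $\WSF$ under $\psi$.
\end{itemize}
\end{theorem}

The second theorem of \cite{GJ} bounds the rate of this convergence on $\Z^d$ by a power law. We prove it in a stronger form.

\begin{theorem}\label{thm:rate}
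Let $G=\Z^d$, $d\ge2$, and let $D_k=\{x\in\Z^d:|x|\le k\}$ be the Euclidean balls. Let $1\le k<N$ be integers, let $\Lambda\supset D_N$ be finite, and let $E$ be an event determined by the heights in $D_k$. Then
\[
|\nu_\Lambda(E)-\nu(E)|\le
\begin{cases}
C\,k\,N^{-1/2}&\text{if $d=2$;}\\
C\,k^{d-2}(\log N)^2N^{-1}&\text{if $d\ge3$,}
\end{cases}
\]
where $C$ depends only on $d$.
\end{theorem}

The bounds stated in the arXiv version of \cite{GJ} are constant multiples of $k^{5/32}N^{-1/16+\eps}$, $k^{17/9}N^{-1/9}$ and $k^{26/9}N^{-2/9}$ for $d=2,3,4$, and of $k^{d-1}N^{(2-d)/(2d)}$ for $d\ge5$. Theorem \ref{thm:rate} implies each of them. (For $d=2$, use $\min\{1,a\}\le a^{1/8}$.)

In \cite{GJ}, the map $\psi$ is assembled from a consistent family of bijections on auxiliary graphs, and its law is identified by conditioning and tightness. We define it by a single formula, valid in finite and infinite volume, and deduce Theorem \ref{thm:bijection} from two short lemmas. The formula gives a height as the rank of a tree edge. On finite graphs, descriptions of this kind were developed by Chebikin and Pylyavskyy \cite{CP}. The second lemma shows that every cylinder event of the sandpile corresponds to a disjoint union of events of the form ``these edges are absent''. For minimal subconfigurations a single such event suffices, as is known from \cite{MD91,JW}, and the decomposition according to a set of descendants also comes from \cite{JW}.

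The larger saving is in Theorem \ref{thm:rate}. Its proof in \cite{GJ} rests on two couplings. For $d\ge3$ it uses cycle popping and an extension of the martingale argument of \cite{LMS}. For $d=2$ it uses a coupling of dual trees and the growth exponent of loop-erased random walk. We observe instead that the probability of each event in our decomposition is monotone in $\Lambda$. This gives Proposition \ref{prop:compare}, a comparison valid on all graphs satisfying \eqref{e:one-end}, which we have not found in the literature. What remains is a tail estimate for descendants. For $d\ge3$ we use a finite volume version of an argument of Hutchcroft \cite{Hut18,Hut20}. For $d=2$ we use duality and the Beurling estimate, which also appear in \cite{GJ}. Both estimates are proved in full. No result of \cite{GJ} or \cite{JW} is assumed.

Section \ref{sec:bijection} proves Theorem \ref{thm:bijection} and the comparison. Sections \ref{sec:high} and \ref{sec:two} prove Theorem \ref{thm:rate} for $d\ge3$ and $d=2$. The letters $c$ and $C$ denote positive constants that depend only on $d$.

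\section{The anchored bijection}
\label{sec:bijection}

Fix an anchor $\cD$ and, for each vertex $v$, a linear order $\prec_v$ of the edges at $v$.

\medbreak
\emph{The burning rule.}
Let $U_0$ be a finite set of unburnt vertices, carrying a stable sandpile $\eta$. For $k\ge1$, \emph{phase $k$} burns whatever it can outside $D_{k-1}$:
\[
U_{j+1}=U_j\setminus\{v\in U_j\setminus D_{k-1}:\eta(v)\ge\deg_{U_j}(v)\},\qquad j\ge0.
\]
The phase ends when these sets stop shrinking. Put $U_{-1}=V$. A vertex $v\in U_j\setminus U_{j+1}$ satisfies $\deg_{U_j}(v)\le\eta(v)<\deg_{U_{j-1}}(v)$. Among the edges from $v$ to $U_{j-1}\setminus U_j$, it \emph{receives} the one with exactly $\eta(v)-\deg_{U_j}(v)$ predecessors under $\prec_v$.

For finite $\Lambda$, let $K$ be the largest index with $D_K\subset\Lambda$. \emph{Anchored burning in $\Lambda$} starts with $\Lambda$ unburnt and runs the phases $K+1,K,\dots,1$ in this order, each starting from what the previous one leaves. The edges received form the set $\varphi_\Lambda(\eta)$. This is the rule of \cite{GJ}, whose Phase $i$ is our phase $K+2-i$.

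Call a finite set $F$ \emph{$k$-blocked} if $\eta(v)<\deg_F(v)$ for all $v\in F\setminus D_k$. Thus $\eta$ is recurrent if and only if the only $0$-blocked set is $\es$. For $m>k\ge0$,
\begin{equation}\label{e:blocked}
\parbox{11cm}{the phases $m,m-1,\dots,k+1$, started from a finite set $U$, leave the largest $k$-blocked subset of $U$.}
\end{equation}
Indeed, what they leave is $k$-blocked because phase $k+1$ has ended. Conversely, if $F\subset U$ is $k$-blocked, then no vertex of $F$ burns: the first to do so would lie outside $D_k$ and satisfy $\eta(v)\ge\deg_F(v)$.

\medbreak
\emph{Heights as ranks.}
Let $\Lambda$ be finite or equal to $V$, and let $t\in\cT_\Lambda$. Each $v\in\Lambda$ has a unique self-avoiding path in $t$ to the sink or to infinity. Let $e_v$ be its first edge, and let the \emph{parent} $p(v)\in V$ be the other endpoint of $e_v$. The map $v\mapsto e_v$ is a bijection from $\Lambda$ to $t$. The \emph{descendants} of a set are the vertices whose paths meet it; these include the vertices of the set itself. Each vertex has finitely many descendants, by K\"onig's lemma when $\Lambda=V$.

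Let $W_k=W_k(t)$ be the set of descendants of $D_k$ if $D_k\subset\Lambda$, and let $W_k=\Lambda$ otherwise. These finite sets increase from $W_0=\es$ to $\Lambda$, and a path that has left $W_k$ never returns to it. For $k\ge1$ and $u\in V$, set
\[
h_k(u)=\begin{cases}
0&\text{if $u\notin W_k$;}\\
\text{number of vertices of $W_k$ on the path from $u$}&\text{if $u\in W_k\setminus W_{k-1}$;}\\
\infty&\text{if $u\in W_{k-1}$.}
\end{cases}
\]

\begin{definition}\label{def:psi}
For $v\in W_k\setminus W_{k-1}$, list the edges at $v$ in decreasing order of the value of $h_k$ at their other endpoint, breaking ties by $\prec_v$. Define
\[
\psi_\Lambda(t)(v)=\text{the number of edges that precede $e_v$ in this list},
\]
and put $\psi=\psi_V$.
\end{definition}

The sandpile $\eta=\psi_\Lambda(t)$ is stable. Let $v\in W_k\setminus W_{k-1}$ and $j\ge0$. The edges from $v$ to $\{h_k>j\}$ form an initial segment of the list of $v$, and $h_k(p(v))=h_k(v)-1$. Hence
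\begin{equation}\label{e:key}
\eta(v)<\deg_{\{h_k>j\}}(v)\iff h_k(p(v))>j\iff h_k(v)>j+1.
\end{equation}

\begin{lemma}\label{lem:phase}
Let $t\in\cT_\Lambda$, $\eta=\psi_\Lambda(t)$, $k\ge1$ and $D_{k-1}\subset\Lambda$. Then phase $k$, started from $W_k$, leaves $W_{k-1}$, and each vertex $v$ that it burns receives $e_v$.
\end{lemma}

\begin{proof}
First, $W_{k-1}$ is $(k-1)$-blocked. To see this, let $v\in W_{k-1}\setminus D_{k-1}$, and take $l\le k-1$ with $v\in W_l\setminus W_{l-1}$. Since $v\notin D_l$, we have $p(v)\in W_l=\{h_l>0\}$. By \eqref{e:key}, $\eta(v)<\deg_{W_l}(v)\le\deg_{W_{k-1}}(v)$. So no vertex of $W_{k-1}$ burns, by \eqref{e:blocked}.

The other vertices of $W_k$ lie outside $D_{k-1}$. Thus \eqref{e:key} and induction give $U_j=\{h_k>j\}$ for all $j\ge0$, and this set is $W_{k-1}$ for large $j$. If $v\in U_j\setminus U_{j+1}$, its list begins with the $\deg_{U_j}(v)$ edges to $U_j$. It continues with the edges to $\{h_k=j\}=U_{j-1}\setminus U_j$, in the order $\prec_v$. So $v$ receives the edge with $\eta(v)$ predecessors in its list, which is $e_v$.
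\end{proof}

Let $S_k(t)$ be the finite set of edges that touch $W_k(t)$ and are not in $t$. The absence of these edges determines the heights on $W_k(t)$, in any volume.

\begin{lemma}\label{lem:absent}
Let $t\in\cT$, $k\ge1$ and $W=W_k(t)$. Let $\Lambda\supset W$ be finite or equal to $V$, and let $t'\in\cT_\Lambda$ be disjoint from $S_k(t)$. Then $W_k(t')=W$, $S_k(t')=S_k(t)$, and $\psi_\Lambda(t')=\psi(t)$ on $W$.
\end{lemma}

\begin{proof}
Write $e_v$ and $e'_v$ for the outgoing edges in $t$ and $t'$. We show that $e'_v=e_v$ for $v\in W$, by induction on the number of descendants of $v$ in $t$. The only edges at $v$ outside $S_k(t)$ are $e_v$ and the edges $e_u$ with $p(u)=v$. Each such $u$ is in $W$, so $e_u=e'_u\ne e'_v$ by induction. This forces $e'_v=e_v$.

The edges $e_v$, $v\in W$, are the only edges touching $W$ outside $S_k(t)$. Hence no path of $t'$ enters $W$ from outside. The paths starting in $W$ agree in $t$ and $t'$ until they leave $W$. It follows that $W_l$ and $h_l$ are the same for $t$ and $t'$ for all $l\le k$, and so are the ranks in Definition \ref{def:psi}.
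\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bijection}]
Let $\Lambda$ be finite and $t\in\cT_\Lambda$, so that $W_{K+1}=\Lambda$. By Lemma \ref{lem:phase}, anchored burning of $\psi_\Lambda(t)$ burns all of $\Lambda$ and returns $t$. By \eqref{e:blocked} with $k=0$, $\psi_\Lambda(t)$ is recurrent. Thus $\psi_\Lambda:\cT_\Lambda\to\cR_\Lambda$ has the left inverse $\varphi_\Lambda$, and by \eqref{e:count} the two maps are inverse bijections.

(i) Let $t\in\cT$ and $\eta=\psi(t)$. By Lemma \ref{lem:phase} and \eqref{e:blocked}, $W_k$ is the largest $k$-blocked subset of $W_m$ for every $m>k$. As $W_m\uparrow V$, it is the largest $k$-blocked set in $V$. The case $k=0$ gives $\eta\in\cR$. For finite $\Lambda\supset W_k$, anchored burning of $\eta|_\Lambda$ therefore leaves $W_k$ after phase $k+1$. By Lemma \ref{lem:phase}, each $v\in W_k$ then receives $e_v$. Since $k$ is arbitrary, (i) follows.

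(ii) Every set of edges close enough to $t$ is disjoint from the finite set $S_k(t)$. Both claims follow from Lemma \ref{lem:absent}, because $W_k(t)\supset D_k$.

(iii) Let $E$ be determined by the heights in $D_k$. For $S\in\cS:=\{S_k(t):t\in\cT\}$, let $A_S$ be the event that no edge of $S$ is present. By Lemma \ref{lem:absent}, these countably many events partition $\cT$. On each $A_S$, the set $W_k$ takes a fixed value $W_S$, and the heights in $D_k$ are fixed. Let $\cS_E$ consist of those $S$ for which these heights lie in $E$. By the same lemma, the events $A_S$ with $W_S\subset\Lambda$ are also disjoint in $\cT_\Lambda$, and give the same heights there. With $\nu=\WSF\circ\psi^{-1}$, we obtain for finite $\Lambda\supset D_k$
\begin{equation}\label{e:sums}
\nu(E)=\sum_{S\in\cS_E}\WSF(A_S),\qquad
\nu_\Lambda(E)\ge\sum_{S\in\cS_E:\,W_S\subset\Lambda}\UST_\Lambda(A_S).
\end{equation}
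Each $A_S$ is a cylinder event, so Fatou's lemma gives $\liminf_{\Lambda\uparrow V}\nu_\Lambda(E)\ge\nu(E)$. The same holds for the complement of $E$. Hence $\nu_\Lambda(E)\to\nu(E)$.
\end{proof}

\begin{remark}
In \cite{GJ}, the heights of $\psi_\cD(t)$ on $W_k(t)$ are defined as those of $\varphi_\Lambda^{-1}(t')$, for a finite tree $t'$ with the same descendants of $D_k$ and the same edges there. By Lemma \ref{lem:absent}, this is our map $\psi$. The proof of (i) also shows that the last $k$ phases are the same for all large $\Lambda$. This recovers the fact, noted in \cite{GJ}, that differences of burning times stabilize.
\end{remark}

\medbreak
\emph{Comparison with finite volume.}
We recall the standard monotonicity of wired trees: if $\Lambda$ is finite and $A$ is an increasing event determined by the edges touching $\Lambda$, then
\begin{equation}\label{e:mono}
\UST_\Lambda(A)\le\WSF(A).
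\end{equation}
Here is the derivation for arbitrary $\Lambda$. Feder and Mihail \cite{FM} (see \cite[Chapter 4]{LP}) showed that if $T$ is the uniform spanning tree of a finite graph, and $A$ is increasing and does not depend on the edge $f$, then $\P(A\mid f\in T)\le\P(A)$. Take a finite $\Lambda'\supset\Lambda$, and add to $G_{\Lambda'}$ an edge $f$ from a vertex $u\in\Lambda'\setminus\Lambda$ to the sink. Conditioning on $f\in T$ and on $f\notin T$ gives $\UST_{\Lambda'\setminus\{u\}}(A)\le\UST_{\Lambda'}(A)$. Iterating and letting $\Lambda'\uparrow V$ gives \eqref{e:mono}.

\begin{proposition}\label{prop:compare}
Assume \eqref{e:one-end}. If $\Lambda\supset D_k$ is finite and $E$ is determined by the heights in $D_k$, then
\[
|\nu_\Lambda(E)-\nu(E)|\le\WSF(W_k\not\subset\Lambda).
\]
\end{proposition}

\begin{proof}
The events $A_S$ are decreasing, so \eqref{e:mono} gives $\UST_\Lambda(A_S)\ge\WSF(A_S)$ whenever $W_S\subset\Lambda$. By \eqref{e:sums},
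\[
\nu(E)-\nu_\Lambda(E)\le\sum_{S\in\cS:\,W_S\not\subset\Lambda}\WSF(A_S)=\WSF(W_k\not\subset\Lambda).
\]
Apply this also to the complement of $E$.
\end{proof}

\begin{remark}
The same inequalities let us couple $T\sim\WSF$ and $T_\Lambda\sim\UST_\Lambda$ so that $T\in A_S$ implies $T_\Lambda\in A_S$ whenever $W_S\subset\Lambda$. The bounds of Theorem \ref{thm:rate} then also hold for the probability that $\psi(T)$ and $\psi_\Lambda(T_\Lambda)$ differ on $D_k$. We make no claim about the particular couplings constructed in \cite{GJ}.
\end{remark}

\section{Convergence rate in $\Z^d$, $d\ge3$}
\label{sec:high}

From now on the anchor consists of the Euclidean balls $D_k$. By Proposition \ref{prop:compare}, the case $d\ge3$ of Theorem \ref{thm:rate} follows from the next estimate. It is not sharp; see \cite{Hut20} for the correct order in $N$ when $d\ge5$.

\begin{proposition}\label{prop:high}
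For $d\ge3$ and $1\le k<N$,
\[
\WSF(W_k\not\subset D_N)\le Ck^{d-2}(\log N)^2N^{-1}.
\]
\end{proposition}

For finite $A\subset\Z^d$ and $y\in A$, let $\Es_A(y)$ be the probability that simple random walk from $y$ never returns to $A$. Put $\Cp(A)=\sum_{y\in A}\Es_A(y)$, and let $g$ be the Green function. We use the following facts from \cite[Chapters 4 and 6]{LL}. Capacity is increasing in $A$, we have $\Cp(D_k)\le Ck^{d-2}$ and $g(x,y)\le C(1+|x-y|)^{2-d}$, and
\begin{equation}\label{e:last-exit}
\sum_{y\in A}g(x,y)\Es_A(y)=1,\qquad x\in A.
\end{equation}

Let $\partial D_N$ be the set of vertices outside $D_N$ with a neighbour in $D_N$. Let $\Gamma$ be the finite set of self-avoiding paths that start in $\partial D_N$, stay in $D_N$ thereafter, and stop on first reaching $D_k$. The first lemma adapts Hutchcroft's argument \cite{Hut18,Hut20}, with excursions from the sink in place of random interlacements.

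\begin{lemma}\label{lem:AB}
For every $\eps>0$,
\[
\WSF(W_k\not\subset D_N)\le\eps\,\Cp(D_k)+|\partial D_N|\max_{\gamma\in\Gamma}e^{-\eps\,\Cp(\gamma)}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=D_M$ with $M>N$, and run simple random walk on $G_\Lambda$ from $s$. By the Aldous--Broder theorem \cite{Ald,Bro}, the edges along which the walk first enters the vertices of $\Lambda$ form a tree $T$ with law $\UST_\Lambda$. Every vertex is first visited after its parent.

Let $I$ be the set visited during the first $\lceil\eps\deg(s)/(2d)\rceil$ excursions from $s$. The rest of the walk generates a second tree $T'$ in the same way, and $T'$ is independent of $I$. A vertex outside $I$ has the same outgoing edge in $T$ and $T'$.

Suppose that $I$ misses $D_k$. Then it misses every descendant of $D_k$ in $T$. If also $W_k(T)\not\subset D_N$, then some $\gamma\in\Gamma$ follows the outgoing edges of $T$. This path avoids $I$, so it also follows the outgoing edges of $T'$. At most $|\partial D_N|$ paths in $\Gamma$ do that, one for each starting point. By independence,
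\begin{equation}\label{e:AB}
\UST_\Lambda(W_k\not\subset D_N)\le\P(I\cap D_k\ne\es)+|\partial D_N|\max_{\gamma\in\Gamma}\P(I\cap\gamma=\es).
\end{equation}

Now let $M\to\infty$. By reversibility, one excursion hits a fixed finite set $A$ with probability
\[
\frac{2d}{\deg(s)}\sum_{y\in A}\P_y(\text{reach $s$ before returning to $A$})
=\frac{2d\,(\Cp(A)+o(1))}{\deg(s)}.
\]
Since $\deg(s)\to\infty$, we get $\P(I\cap A=\es)\to e^{-\eps\,\Cp(A)}$. It remains to see that the left side of \eqref{e:AB} tends to $\WSF(W_k\not\subset D_N)$. A set $W$ contains all its descendants if and only if the only tree edges touching it are the $e_v$, $v\in W$. So in both finite and infinite volume, $W_k\subset D_N$ if and only if some $W$ with $D_k\subset W\subset D_N$ is touched by exactly $|W|$ tree edges. This is a cylinder event.
\end{proof}

\begin{lemma}\label{lem:cap}
If $N\ge2k$, then $\Cp(\gamma)\ge cN/\log N$ for all $\gamma\in\Gamma$.
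\end{lemma}

\begin{proof}
For $i=k,\dots,N$, choose $x_i\in\gamma$ with $i<|x_i|\le i+1$, and let $A$ be the set of these points. Since $1+|x_i-x_j|\ge|i-j|$ and $d\ge3$, we have $\sum_{x\in A}g(x,y)\le C\log N$ for each $y\in A$. Summing \eqref{e:last-exit} over $x\in A$ gives
\[
N/2\le|A|\le C(\log N)\,\Cp(A)\le C(\log N)\,\Cp(\gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
If $N<2k$, the bound is trivial for large enough $C$. Otherwise apply Lemma \ref{lem:AB} with $\eps=d(\log N)^2/(cN)$, where $c$ is the constant in Lemma \ref{lem:cap}. The first term has the required order, and the second is at most $CN^{d-1}N^{-d}$.
\end{proof}

\section{Convergence rate in $\Z^2$}
\label{sec:two}

By Proposition \ref{prop:compare}, the remaining case of Theorem \ref{thm:rate} follows from this estimate.

\begin{proposition}\label{prop:two}
For $d=2$ and $1\le k<N$,
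\[
\WSF(W_k\not\subset D_N)\le CkN^{-1/2}.
\]
\end{proposition}

Let $T$ have law $\WSF$. For an edge $e$ of $\Z^2$, let $e^*$ be the edge of the dual lattice that crosses it. Then $T^*=\{e^*:e\notin T\}$ is distributed as the wired spanning forest of the dual lattice \cite{Pem,BLPS}. We enclose descendants by a dual cycle in the usual way; compare \cite{BLPS,HN}.

Let $x,y$ be adjacent dual vertices, let $n\ge2$, and let $B$ be the set of dual vertices within distance $n$ of $x$. The discrete Beurling estimate \cite{Kes}, \cite[Section 6.8]{LL} states that for any path $\gamma$ from $x$ to the complement of $B$, simple random walk from $y$ leaves $B$ before hitting $\gamma\cap B$ with probability at most $Cn^{-1/2}$.

\begin{lemma}\label{lem:dual}
With probability at least $1-Cn^{-1/2}$, the vertices $x$ and $y$ are joined by a path of $T^*$ contained in $B$.
\end{lemma}

\begin{proof}
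The event is increasing, so by \eqref{e:mono} it suffices to prove the bound under $\UST_B$. By Wilson's algorithm \cite{Wil}, given the tree path $\gamma$ from $x$ to the sink, the branch from $y$ is the loop-erasure of a simple random walk stopped on hitting $\gamma$. If this walk hits $\gamma$ before leaving $B$, the event occurs. Apply the Beurling estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
If $N<4k$, the bound is trivial for $C\ge2$. Otherwise put $n=N-k-1\ge N/2$. There are at most $Ck$ edges $e$ with exactly one endpoint in $D_k$. Apply Lemma \ref{lem:dual} to the endpoints $x,y$ of each $e^*$, noting that $|x|\le k+1$. With probability at least $1-CkN^{-1/2}$, every such pair is joined in $T^*$ within the closed disc of radius $N$ about the origin.

Suppose that this happens, and that some $w\notin D_N$ is a descendant of $D_k$. The infinite path of $T$ from $w$ enters $D_k$ along one of these edges $e$. Since $e^*\notin T^*$, the edge $e^*$ and the path of $T^*$ between its endpoints form a simple cycle in the disc. The only edge of $T$ crossing this cycle is $e$, so the path from $w$ crosses it exactly once. This is impossible, because that path starts outside the disc and eventually stays outside it.
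\end{proof}

\end{document}
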